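\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}{Example}
\renewcommand{\arraystretch}{1.4}

\title{A Shuffling Proof that Piggybacking Does Not Reduce Stored Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simple proof of the theorem of Rashmi, Shah and Ramchandran that piggybacking a storage code cannot reduce the information held by any subset of nodes. The idea is that the piggybacked data is a \textit{shuffle} of the base data: it is obtained by applying a random one-to-one map that is independent of its input. The theorem then follows from a single use of the concavity of entropy, with no chain rule and no conditional mutual information. The proof covers arbitrary base codes, piggybacks and distributions of the independent messages, and it yields the same conclusion for R\'enyi entropies of every order.
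\end{abstract}

\section{Introduction}\label{sec:intro}
A code for distributed storage must protect data against node failures, and should also allow a failed node to be rebuilt cheaply. The \textit{piggybacking} framework of Rashmi, Shah and Ramchandran~\cite{RSR} separates these two tasks. Protection comes from several instances of an existing \textit{base code}. Cheap repair comes from adding functions of earlier instances, called \textit{piggybacks}, to later ones. The separation is justified by Theorem~1 of~\cite{RSR}: whatever piggybacks are chosen, no set of nodes loses information about the message.

The framework has since been used in many constructions, e.g.,~\cite{YTL,SG,YHW,Shi}, and its limits are studied in~\cite{HW}. For a set of nodes that can decode the base code, the theorem is easy: one decodes an instance, removes the piggybacks that it determines, and moves to the next~\cite{RSR,YTL,YHW}. For other sets this procedure stalls, since the piggybacks cannot be computed. The only earlier proof of the general statement known to us is the one in the appendix of~\cite{RSR}, which is a separate calculation with conditional mutual informations.

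In this paper, we show that the easy argument already handles the general case. We decide in advance, at random, which message stands behind each possible content of the nodes. Once these decisions are fixed, the piggybacks can be computed and removed as before.

\paragraph*{Sources of the ideas}
The ingredients are classical. The random table that records these decisions is the usual construction behind the functional representation lemma~\cite[p.~626]{EK}; see~\cite{LE} for its history, and~\cite{CST}, where such a table is called a canonical functional representation. That an independent shuffle cannot lower entropy is a textbook fact~\cite[Ch.~4]{CT}. Removing piggybacks one instance at a time is due to~\cite{RSR}. Our contribution is the observation that these combine to prove the theorem. None of them is used as a black box.

Two small examples show the idea. In both, we look at one node and two instances, whose messages $(u,u')$ and $(v,v')$ consist of independent uniform bits. Addition is modulo~$2$.

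\begin{example}\label{ex:easy}
The node stores $(u,v)$ under the base code and $(u,\,v+u')$ after piggybacking. For each value of $u'$, the second pair is a one-to-one function of the first, and $u'$ is independent of the first pair. Piggybacking is therefore a shuffle.
\end{example}

\begin{example}\label{ex:and}
The node stores $(x,y)=(uu',\,vv')$ under the base code and $(x,\,y+u)$ after piggybacking. Now the piggyback $u$ depends on $x$, so fixing $u$ would disturb the distribution of $(x,y)$. Instead, choose in advance the message to be used if $x=0$, uniformly among $00$, $01$ and $10$. If $x=1$, the message is $11$. This choice is independent of $(x,y)$. With probability $\frac23$ it makes the node store $(x,\,y+x)$, and with probability $\frac13$ it makes the node store $(x,\,y+1)$. Both maps are permutations. The distribution $\frac1{16}(9,3,3,1)$ on $(00,01,10,11)$ is thus replaced by an average of two of its rearrangements,
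\[
\tfrac23\cdot\tfrac1{16}(9,3,1,3)+\tfrac13\cdot\tfrac1{16}(3,9,1,3)=\tfrac1{16}(7,5,1,3),
\]
and the entropy rises from about $1.62$ to about $1.75$ bits.
\end{example}

Section~\ref{sec:framework} recalls the framework and states the theorem. Section~\ref{sec:shuffle} contains the proof and its consequences. Section~\ref{sec:compare} compares it with other arguments, and Section~\ref{sec:conclusions} concludes. A reader who wants only the proof needs Sections~\ref{sec:framework} and~\ref{sec:proof}.

\section{The Piggybacking Framework}\label{sec:framework}
A base code on $n$ nodes is given by arbitrary encoding functions $f_1,\ldots,f_n$. It is applied to $\alpha$ independent messages $U_1,\ldots,U_\alpha$, which need not be uniform or identically distributed. Without piggybacking, node $i$ holds
\[
X_i=\big(f_i(U_1),\ldots,f_i(U_\alpha)\big).
\]
With piggybacking, it holds
\[
Y_i=\big(f_i(U_1),\ f_i(U_2)+g_{2,i}(U_1),\ \ldots,\ f_i(U_\alpha)+g_{\alpha,i}(U_1,\ldots,U_{\alpha-1})\big),
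\]
where the functions $g_{j,i}$ are arbitrary. Each node may also apply an invertible transformation to its own data. This changes none of the information measures below, so we omit it.

Messages take finitely many values, and stored symbols lie in finite abelian groups, such as vector spaces over a finite field. The appendix checks that finiteness is only a convenience. Write $U=(U_1,\ldots,U_\alpha)$.

\begin{thm}[{\cite[Theorem~1]{RSR}}]\label{thm:main}
Every set of nodes $S\subseteq\{1,\ldots,n\}$ satisfies
\[
I\big(\{Y_i\}_{i\in S};U\big)\ \geq\ I\big(\{X_i\}_{i\in S};U\big).
\]
\end{thm}

\begin{cor}[\cite{RSR}]\label{cor:mds}
The minimum distance of the piggybacked code is at least that of the base code. If the base code is Maximum-Distance-Separable (MDS), then so is the piggybacked code.
\end{cor}

Independence of the messages is part of the framework of~\cite{RSR}, and the theorem fails without it. For instance, let $U_1=(u,u')$ and $U_2=(u',u)$ for independent uniform bits $u,u'$, and let a node store the first bit of each message. The piggyback $u'$ turns $(u,u')$ into $(u,0)$.

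\paragraph*{Notational Conventions}
Fix $S$, and list its data by instance rather than by node. With $f=(f_i)_{i\in S}$, $g_j=(g_{j,i})_{i\in S}$ and $g_1=0$, put
\[
A_j=f(U_j),\qquad B_j=A_j+g_j(U_1,\ldots,U_{j-1}).
\]
Then $A=(A_1,\ldots,A_\alpha)$ and $B=(B_1,\ldots,B_\alpha)$ are the contents of $S$ before and after piggybacking.

\section{Piggybacking as a Shuffle}\label{sec:shuffle}

\subsection{Proof of the theorem}\label{sec:proof}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Since $A$ and $B$ are functions of $U$, the claim is that $H(B)\geq H(A)$.

Generate the messages from the stored data, as follows. Draw a table $T$ with independent entries $T_j(a)$, one for each $j$ and each value $a$ with $P(A_j=a)>0$, where $T_j(a)$ has the distribution of $U_j$ given $A_j=a$. Draw $A$ independently of $T$, and set $U_j=T_j(A_j)$. The pairs $(A_j,U_j)$ are independent and each has its original distribution, so this is the original model. In it,
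\[
B_j=A_j+g_j\big(T_1(A_1),\ldots,T_{j-1}(A_{j-1})\big),\qquad j=1,\ldots,\alpha .
\]
For a fixed table, these equations can be solved for $A_1,A_2,\ldots,A_\alpha$ in turn, so the map $A\mapsto B$ is one-to-one. Hence
\begin{equation}\label{eq:shuffle}
H(B)\ \geq\ H(B\mid T)\ =\ H(A\mid T)\ =\ H(A).
\end{equation}
\end{IEEEproof}

\subsection{Consequences}
\begin{IEEEproof}[Proof of Corollary~\ref{cor:mds}]
Take $U$ uniform. If $S$ can decode the base code, then $H(B)\geq H(A)=H(U)$. As $B$ is a function of $U$, it must then determine $U$. A code has minimum distance at least $d$ exactly when every set of $n-d+1$ nodes can decode, which gives the first claim. The second follows because piggybacking does not change the storage per node.
\end{IEEEproof}

The only inequality in~\eqref{eq:shuffle} is the concavity of entropy. Any other concave function can take its place, which strengthens the theorem.

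\begin{cor}\label{cor:concave}
For every concave $\varphi:[0,1]\to\mathbb{R}$ with $\varphi(0)=0$,
\[
\sum_b\varphi\big(P(B=b)\big)\ \geq\ \sum_a\varphi\big(P(A=a)\big).
\]
In particular, piggybacking does not reduce the R\'enyi entropy, of any order $\lambda\in[0,\infty]$, of the data in $S$.
\end{cor}
\begin{IEEEproof}
For each table $t$ of positive probability, the non-zero numbers $P(B=b\mid T=t)$ are a rearrangement of the non-zero numbers $P(A=a)$. Their average over $t$ is $P(B=b)$, so Jensen's inequality gives the first claim. For the second, take $\varphi(p)=p^\lambda$ if $0<\lambda<1$ and $\varphi(p)=-p^\lambda$ if $\lambda>1$. The orders $0$, $1$ and $\infty$ follow by taking limits.
\end{IEEEproof}

\section{Comparison of Different Proofs}\label{sec:compare}
The table below lists the arguments known to us. The second is the standard fact that the rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. It applies to linear piggybacking codes such as those of~\cite{HW}.

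\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Argument & Cases covered & Tools\\
\hline
Successive decoding~\cite{RSR} & sets $S$ that can decode & back-substitution\\
Rank & linear codes, uniform messages & block triangular matrices\\
Appendix of~\cite{RSR} & all & chain rule, conditional mutual information\\
Section~\ref{sec:proof} & all, with Corollary~\ref{cor:concave} & random table, back-substitution, concavity\\
\hline
\end{tabular}
\end{center}

The proof in~\cite{RSR} is a chain of six relations. It splits the mutual information into $\alpha$ conditional terms. In each term it discards the earlier instances, strips the piggyback, drops the later instances and removes the conditioning, and it then reassembles the sum. The proof of Section~\ref{sec:proof} has no such decomposition. At the price of one auxiliary variable, it makes the general case the same as the decodable case, and it compares the two distributions as a whole. It also identifies the information gained, since~\eqref{eq:shuffle} gives $H(B)-H(A)=I(B;T)$.

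If one is willing to keep the chain rule, the calculation of~\cite{RSR} can itself be cut to one line, by expanding the stored data rather than the messages:
\[
H(B)=\sum_j H(B_j\mid B_1,\ldots,B_{j-1})\geq\sum_j H(B_j\mid U_1,\ldots,U_{j-1})=\sum_j H(A_j)=H(A).
\]
The inequality holds because $B_1,\ldots,B_{j-1}$ are functions of $U_1,\ldots,U_{j-1}$. Given those messages, $B_j$ is a fixed translate of $A_j$, which is independent of them; this and the independence of the $A_j$ give the last two equalities. This is a second complete proof, and it takes the fewest symbols. We regard it as a streamlining of~\cite{RSR} rather than a different idea. It relies on the chain rule of Shannon entropy, and so does not give Corollary~\ref{cor:concave}.

\section{Conclusions and Open Problems}\label{sec:conclusions}
Seen from any set of nodes, piggybacking is an independent shuffle of the stored data. This one fact accounts for the preservation of information, of minimum distance and of the MDS property. The argument uses only that each piggyback can be undone once the earlier messages are known, so addition may be replaced by any one-to-one map that depends on those messages. It does not apply to designs in which information passes between instances in both directions. It would be interesting to know which of those designs are also shuffles.

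\appendix
\begin{IEEEproof}[Theorem~\ref{thm:main} for infinite alphabets]
Storage codes do not need this case, and we include it only for completeness. Let the messages take values in arbitrary measurable spaces and the symbols in standard Borel abelian groups, with all maps measurable. Mutual information is the supremum of its values over finite quantizations. For $Z\in\{A,B\}$, which is a function of $U$, this gives $I(Z;U)=\sup_q H(q(Z))$ over finite quantizers $q$. The supremum equals $H(Z)\in[0,\infty]$ if $Z$ is discrete. Otherwise it is infinite, because the non-atomic part of the distribution can be cut into arbitrarily many pieces of equal mass.

We may therefore assume that $B$ is discrete. Choose a countable set $C$ with $P(B_j\in C)=1$. Since $A_j$ is independent of the piggyback added to it, Fubini's theorem gives a constant $c$ with $P(A_j+c\in C)=1$. So $A$ is discrete too. The proof in Section~\ref{sec:proof} now applies unchanged: the table has countably many entries, each defined by conditioning on an event of positive probability, and~\eqref{eq:shuffle} holds in $[0,\infty]$ by Jensen's inequality for the non-negative concave function $-p\log p$.
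\end{IEEEproof}

\end{document}
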